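\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\PP^1\times\PP^1}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\be}{\mathbf e}
\newcommand{\bd}{\mathbf d}
\newcommand{\pt}{\mathrm{pt}}
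\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Exceptional collections and Picard groups]{Exceptional collections and the Picard group of moduli spaces of sheaves on a quadric surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Picard group of the moduli space of semistable sheaves on $\XX$ for every character of positive rank and every generic polarization. The kernel of the Donaldson homomorphism is spanned by an exceptional collection, and the same holds on all del Pezzo surfaces of degree at least five. Near the anticanonical class of the quadric we prove Pedchenko's conjecture. We also classify his bad characters by a Pell equation and show that their moduli spaces are projective spaces.
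\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper determines the Picard group of the moduli space $M_H(\bv)$ of $H$-Gieseker semistable sheaves of character $\bv$ on $\XX$. We work over $\CC$ and record $\bv$ by its rank $r$, total slope $\nu=c_1/r$ and discriminant $\Delta=\frac12\nu^2-\ch_2/r$.

The model is Dr\'ezet's work on $\PP^2$ \cite{Dr87,Dr88}. There a positive-dimensional moduli space has Picard group $\ZZ^2$ unless $\bv$ lies on the Dr\'ezet--Le Potier curve. On that curve an exceptional bundle is orthogonal to all the sheaves, the Picard group is $\ZZ$, and the space parameterizes Kronecker modules.

On $\XX$, with a generic $H$ close to the anticanonical class, the curve is replaced by the DLP-surface \cite{Rud,CH}. Its branches are indexed by exceptional bundles of rank less than $r$. Pedchenko \cite{Ped} discovered that the position of $\bv$ relative to this surface does not determine the Picard number, and he divided characters into \emph{good} and \emph{bad} ones (Definition \ref{def:bad}). He computed the Picard number for good characters, for characters on two branches, and for bad characters on the branch of a line bundle. The other bad characters, and torsion for some nonprimitive characters, remained open. The expected answer is \cite[Conjecture 6.6]{Ped}. We prove it in a stronger form.

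\begin{theorem}[See Theorems \ref{thm:good} and \ref{thm:bad}]\label{thm:A}
Let $\bv\in K(\XX)$ be $H$-semistable with $r\ge2$ and $\Delta\ge\frac12$, where $H$ is generic and sufficiently close to the anticanonical class.
\begin{enumerate}
\item If $\bv$ is good and lies on exactly $k$ branches of the DLP-surface, then $k\le2$ and $\Pic M_H(\bv)\cong\ZZ^{3-k}$.
\item The character $\bv$ is bad if and only if, up to twisting by a line bundle,
\[(r,c_1,\ch_2)=n\,(q,(a,b),0)+(q,(b,a),0)\]
for integers $n,q\ge1$ and $a,b$ with $|a-b|=1$ and $q^2=2ab$.
\item Such a character lies on exactly one branch, this branch belongs to a line bundle, and $M_H(\bv)\cong\PP^{2n+1}$.
\end{enumerate}
\end{theorem}

This also answers Questions 3.11 and 6.5 of \cite{Ped}. In particular, the bad characters that were expected there on branches of higher rank do not exist.

Theorem \ref{thm:A} is deduced from a result that requires neither a polarization near $-K$ nor the quadric. Let $\bv^\perp$ be the group of $u\in K(X)$ with $\chi(u,V')=0$ for every Jordan--H\"older factor $V'$ of every semistable sheaf of class $\bv$. For generic $H$ the condition is just $\chi(u,\bv)=0$.

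\begin{theorem}[See Theorem \ref{thm:main}]\label{thm:B}
Let $X$ be a del Pezzo surface of degree at least $5$, let $H$ be ample, and let $\bv$ have positive rank with $M_H(\bv)\neq\emptyset$. Assume that $H$ is generic for $\bv$, or that there is an $H$-stable sheaf of class $\bv$. Then there is an exceptional collection of sheaves $(E_1,\dots,E_k)$, $k\ge0$, with $\Ext^\bullet(E_i,V)=0$ for all semistable $V$ of class $\bv$, such that the Donaldson homomorphism gives an exact sequence of free abelian groups
\[0\to\bigoplus_{i=1}^k\ZZ[E_i]\to\bv^\perp\xrightarrow{\ \lambda\ }\Pic M_H(\bv)\to0.\]
If some $E_i$ has positive rank, then $M_H(\bv)$ is a moduli space of representations of an acyclic quiver without relations with $\rho(X)+2-k$ vertices.
\end{theorem}

On the quadric all $E_i$ have positive rank. Thus, for generic $H$, every moduli space of Picard number less than $3$ is a quiver moduli space. Theorem \ref{thm:count} computes $k$ by a finite numerical count. We do not treat del Pezzo surfaces of degree at most $4$; the proofs of Lemmas \ref{lem:hereditary} and \ref{lem:test} use $K^2\ge5$.

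The proof of Theorem \ref{thm:B} is an induction on the rank. As in \cite{Dr88,Ped}, relations in the Picard group come from Shatz strata of codimension one. The new step, Proposition \ref{prop:key}, constructs an exceptional sheaf from every such stratum, even when no Harder--Narasimhan factor is exceptional.

We close with the other work on which this paper builds. Picard groups for special characters on ruled surfaces were found by Qin \cite{Qin}, Nakashima \cite{Nak} and Yoshioka \cite{Yos95,Yos96b}. Yoshioka \cite{Yos96a} proved the surjectivity of $\lambda$ for suitable generic polarizations when $\Delta>\frac12$. Karpov \cite{Kar} described some moduli spaces on del Pezzo surfaces by Kronecker modules, and Maiorana \cite{Mai} treats $\PP^2$ and $\XX$ by quivers with relations. We use the diagonal argument of Ellingsrud--Str\o mme \cite{ES} (see also \cite{Mar}), the local quivers of \cite{ALB}, and the cohomology computations on quiver moduli of Belmans, Brecan, Franzen, Petrella and Reineke \cite{BBFPR,BBFR,BP}.

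\subsection*{Organization of the paper}
Section \ref{s:prelim} collects preliminaries. Section \ref{s:quiver} treats moduli spaces that are orthogonal to an exceptional bundle, and \S\ref{s:shatz} studies the Shatz stratification. Theorem \ref{thm:B} is proved in \S\ref{s:main} and Theorem \ref{thm:A} in \S\ref{s:bad}.

\section{Preliminaries}\label{s:prelim}
Throughout, $X$ is a del Pezzo surface with canonical class $K$ and $K^2\ge5$, and $H$ is ample. A \emph{conic class} is the fibre class of a conic bundle $X\to\PP^1$. A \emph{line class} is the pullback of a line under a birational morphism $X\to\PP^2$. These classes generate the nef cone. For each of them, $D$ say, $-K-D$ is effective and nonzero.

\subsection{Exceptional sheaves}
Put $\deg x=-K\cdot c_1(x)$, $\mu_H=\nu\cdot H$ and $\mu=\mu_{-K}$. With $\xi=\nu(y)-\nu(x)$, Riemann--Roch gives
\begin{equation}\label{eq:RR}
\begin{gathered}
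\chi(x,y)=r(x)r(y)\bigl(1+\tfrac12\xi\cdot(\xi-K)-\Delta(x)-\Delta(y)\bigr),\\
\chi(x,y)-\chi(y,x)=r(x)\deg y-r(y)\deg x.
\end{gathered}
\end{equation}

\begin{theorem}[{\cite{Gor,KO}; see also \cite[\S1]{KN}}]\label{thm:KO}\leavevmode
\begin{enumerate}
\item An exceptional object of $D^b(X)$ is a shift of a $\mu$-stable bundle or of a line bundle on a $(-1)$-curve. Its class determines it up to shift.
\item Let $(E,F)$ be an exceptional pair of sheaves, and put $\mu=+\infty$ for torsion sheaves. If $\mu(E)<\mu(F)$, then $\RHom(E,F)$ is nonzero and concentrated in degree $0$. Otherwise it is concentrated in degree $1$.
\item Every exceptional collection extends to a full one.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:amplitude}
Let $E$ be an exceptional sheaf. Either $\Hom(E,V)=0$ for all $\mu_H$-semistable $V$ of class $\bv$, or $\Ext^2(E,V)=0$ for all such $V$.
\end{lemma}
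\begin{proof}
We may assume that $E$ is a bundle. Let $D$ be a general curve in a conic or line class. Since $E$ is simple and $-K-D$ is effective and nonzero, $\Ext^2(E,E(-D))=0$. Hence $E|_D$ is rigid, so its splitting degrees differ by at most $1<-K\cdot D$. Writing $H$ as a nonnegative combination of such classes gives $\mu_{H,\max}(E)-\mu_{H,\min}(E)<-K\cdot H$. Nonzero maps $E\to V$ and $V'\to E(K)$, with $V,V'$ semistable of the same slope, would contradict this.
\end{proof}

\subsection{Stability}
To treat all polarizations at once, we refine Gieseker stability as in \cite{MW}. Fix a basis of $\Pic X$ and order the vectors
\[\psi=(\mu_H,\ \chi/r,\ \nu)\]
lexicographically. Classes with the same $\psi$ are proportional. Harder--Narasimhan filtrations will always be taken with respect to $\psi$; they refine the usual ones. Let $\cM^\psi(\bv)\subset\cM_H(\bv)$ be the stacks of $\psi$-semistable and of Gieseker semistable sheaves. They agree if $H$ is \emph{generic} for $\bv$, that is, lies on no wall \cite[\S4.C]{HL}.

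Write $\cM_H(\bv)=[\Omega/GL_h]$, with $\Omega$ open in the Quot scheme of $\OO(-n_0H)^h$, as in \cite[\S4.3]{HL}. One-parameter subgroups with a limit in $\Omega$ correspond to weighted filtrations by subsheaves of the same reduced Hilbert polynomial. Such subsheaves have finitely many classes $\bv'$. For a suitable $u\in K(X)$, the sign of $\chi(u,\bv')$ therefore compares $\psi(\bv')$ with $\psi(\bv)$. By the Hilbert--Mumford criterion, $\cM^\psi(\bv)$ is a GIT semistable locus relative to $M_H(\bv)$. So it also has a projective good moduli space.

\emph{From now on $\cM$ denotes either a nonempty stack $\cM^\psi(\bv)$, or a stack $\cM_H(\bv)$ that contains a stable sheaf.} We write $M$ for its moduli space and $\cU$ for the universal sheaf. An object $E$ is \emph{orthogonal} to $V$ if $\RHom(E,V)=0$, and orthogonal to $\cM$ if this holds for all $V\in\cM$. For families, $\RHom$ is taken relative to the base.

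\subsection{The Donaldson homomorphism}
Define
\[\lambda\colon K(X)\to\Pic\cM,\qquad \lambda(u)=\det\RHom(u,\cU).\]
This differs from the convention of \cite{Ped} by $u\mapsto u^\vee$. The automorphism group of a polystable sheaf $\bigoplus V_i^{n_i}$ acts on the fibre of $\lambda(u)$ by $\prod\det^{\chi(u,V_i)}$. By the descent lemma \cite[Theorem 4.2.15]{HL} and the next lemma, for $\cM=\cM_H(\bv)$ we get
\begin{equation}\label{eq:descent}
\Pic M_H(\bv)=\bv^\perp/\ker\lambda .
\end{equation}

\begin{lemma}\label{lem:framed}
There is a smooth connected projective variety $\widetilde M$ with a smooth surjection $\widetilde M\to\cM$ inducing an isomorphism of Picard groups. The map $\lambda$ is surjective, and $\Pic\cM$ embeds in $H^2(\widetilde M,\mathbb Q)$.
\end{lemma}
\begin{proof}
In this proof ``slope'' means $\psi$ or the reduced Hilbert polynomial, according to the choice of $\cM$. Let $\cM=[\Omega'/GL_h]$, and let $T=\OO(-n_0H)^N$ with $N>h$. Consider pairs $(V,s\colon T\to V)$ such that the image of $s$ lies in no proper subsheaf of the same slope. By the description of limits above, these are the semistable points of $\Omega'\times\Hom(\CC^N,\CC^h)$, relative to $M$, for the character $\det$. They have no nontrivial automorphisms, and $\Ext^2(V,V)=0$. Scalars act on the second factor with positive weight, so the quotient $\widetilde M$ is projective over $M$. It is smooth of dimension $Nh-\chi(\bv,\bv)$. It is open in a vector bundle over $\cM$ and contains all pairs with $\CC^N\to\CC^h$ surjective. Hence it surjects onto $\cM$ and has the same Picard group.

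For two pairs, the map $\Hom(V,V')\to\Hom(T,V')$ is injective and $\Ext^2(V,V')=0$. So the cone of $\RHom(\cU,\cU')\to\RHom(T,\cU')$ is a vector bundle of rank $\dim\widetilde M$ on $\widetilde M\times\widetilde M$. Its section $s'$ vanishes precisely where $s'=fs$ for some $f\colon V\to V'$. Such an $f$ is an isomorphism, so the zero scheme is the diagonal.

Take bases $e_a,f_a$ of $K(X)$ with $\chi(f_a,e_b)=\delta_{ab}$. Since $X$ has a full exceptional collection,
\begin{equation}\label{eq:kunneth}
[\cU]=\sum_a\RHom(f_a,\cU)\boxtimes e_a .
\end{equation}
Thus the class of the diagonal in the Chow ring is $\sum\alpha_i\times\beta_i$, where $\alpha_i,\beta_i$ are integral polynomials in the Chern classes of the $\RHom(f_a,\cU)$. Every cycle class $z$ then equals $\sum(\int\beta_iz)\,\alpha_i$. In codimension $0$ this gives connectedness. In codimension $1$ it shows that $\lambda$ is onto and that numerically trivial line bundles are trivial.
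\end{proof}

\subsection{Prioritary sheaves}
Let $F$ be a conic class, or a line if $X=\PP^2$. A torsion-free sheaf is $F$-\emph{prioritary} if $\Ext^2(V,V(-F))=0$. The stack of $F$-prioritary sheaves of a given class is smooth and irreducible if nonempty \cite{Wal,HiL}. It contains $\cM$, because $(K+F)\cdot H<0$.

\section{Exceptional bundles and quivers}\label{s:quiver}
Call an exceptional collection $(S_1,\dots,S_n)$ in $D^b(X)$ a \emph{quiver collection} if $\RHom(S_i,S_j)$ is concentrated in degree $1$ for $i<j$. It generates a category $\cA\cong D^b(Q)$, where $Q$ is the acyclic Ext-quiver of the $S_i$. The representations of $Q$ correspond to the extension closure $\cH$ of the $S_i$, which we call the \emph{heart}. Membership in $\cH$ is expressed by the vanishing of Ext groups from fixed objects, so it is an open condition.

\begin{lemma}\label{lem:hereditary}
If $E$ is an exceptional bundle, then $E^\perp=\{V:\RHom(E,V)=0\}$ is generated by a quiver collection whose members are sheaves or sheaves shifted by $[1]$.
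\end{lemma}
\begin{proof}
Put $\mu_0=\mu(E)-K^2/2$ and $\phi(x)=\deg x-\mu_0r(x)$. We claim that
\begin{equation}\label{eq:posdef}
x\ne0,\quad\chi(E,x)=\phi(x)=0\quad\Longrightarrow\quad\chi(x,x)>0.
\end{equation}
If $r(x)=0$, then $c_1(x)$ is nonzero and orthogonal to $K$, and $\chi(x,x)=-c_1(x)^2>0$. Otherwise $\nu(x)-\nu(E)=K/2+\eta$ with $\eta\cdot K=0$. Then \eqref{eq:RR} gives $\Delta(x)=1-K^2/8+\eta^2/2-\Delta(E)<\frac12$, which proves the claim.

Among exceptional collections of sheaves $(T_1,\dots,T_n)$ generating $E^\perp$, choose one minimizing $\sum|\phi(T_i)|$. Mutation across a sheaf with $\phi=0$ preserves $|\phi|$, so we may assume that such sheaves come first. Let $S_i=T_i$ if $\phi(T_i)>0$, and $S_i=T_i[1]$ otherwise. Order the slopes by listing first $(\mu_0,+\infty]$ and then $(-\infty,\mu_0]$. By Theorem \ref{thm:KO}(2), for $i<j$ the complex $\RHom(S_i,S_j)$ is nonzero and in degree $0$ if $\mu(T_i)$ strictly precedes $\mu(T_j)$. Otherwise it is in degree $1$.

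If the $S_i$ do not form a quiver collection, the first case occurs for some adjacent pair. Then $a=\phi(S_i)$, $b=\phi(S_{i+1})$ and $c=\chi(S_i,S_{i+1})$ are positive. Applying \eqref{eq:posdef} to $b[S_i]-a[S_{i+1}]$ gives $abc<a^2+b^2$. If $a\le b$, then $|ca-b|<b$, and the left mutation lowers our sum. If $b\le a$, the right mutation does. This contradicts minimality.
\end{proof}

\begin{proposition}\label{prop:quiver}
Suppose that an exceptional bundle is orthogonal to $\cM$. Then there is a full exceptional collection $(S_1,\dots,S_n,E_1,\dots,E_k)$, where the $S_i$ form a quiver collection generating a category $\cA\cong D^b(Q)$, with the following properties.
\begin{enumerate}
\item All sheaves of $\cM$ lie in the heart, and $\cM$ is the stack of $\theta$-semistable representations of $Q$ of some dimension vector $\bd$, for some $\theta$.
\item $\ker\lambda=\bigoplus\ZZ[E_i]$, and $\lambda$ is injective on $K(\cA)$.
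\item Let $W\in\cA$. If $\Ext^\bullet(W,V)$ has total dimension $0$ for all $V\in\cM$, then $W=0$. If it has total dimension $1$ for all $V\in\cM$, then $W$ is exceptional. The same holds for $\Ext^\bullet(V,W)$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1.} Let $\cH$ be the heart given by Lemma \ref{lem:hereditary}. It is hereditary, and its objects have cohomology sheaves in degrees $-1$ and $0$. So each $V\in\cM$ splits as $V'\oplus V''$ with $V'\in\cH$ and $V''\in\cH[-1]$. Suppose that both are nonzero. If $\cM=\cM^\psi(\bv)$, their classes are positive multiples of $\bv$, although their dimension vectors have opposite signs. In the other case we use $\Ext^1(V'',V')=0$. It implies that the subsheaf $V''$ deforms along with $V$, so no sheaf in the irreducible stack $\cM$ is stable. Both conclusions are absurd. Hence $\cM$ lies in $\cH$ or in $\cH[-1]$, according to the sign of its dimension vector.

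\emph{Step 2.} Choose a quiver collection of minimal length $n$ whose heart contains $\cM$. All entries of $\bd$ are then positive. We have $\cM=[R^\circ/G]$, where $G=\prod GL(d_a)$ and $R^\circ$ is open in the representation space $R$. We claim that $R\setminus R^\circ$ has codimension at least $2$.

If not, it contains a divisor $\{f=0\}$. The polynomial $f$ is a semi-invariant, and its character $\eta$ is nontrivial because $Q$ is acyclic. Invariant functions on the affine variety $R_f$ restrict to functions on $\cM$, so they are constant. Thus $R_f$ has a unique closed orbit, that of a representation $N$. The group $\Aut N$ is reductive, so $N=\bigoplus N_j^{m_j}$ with $\dim\Hom(N_i,N_j)=\delta_{ij}$. By Luna's slice theorem (compare \cite{ALB}), $\Ext^1(N,N)$ has only constant $\Aut N$-invariants. The Ext-quiver of the $N_j$ therefore has no oriented cycles, and the $N_j$ can be ordered to form a quiver collection. Every point of $R_f$ degenerates to $N$, so the new heart contains $\cM$. Since $f(N)\neq0$, the character $\eta$ is trivial on $\Aut N$. Hence the dimension vectors of the $N_j$, which are independent, lie in a hyperplane. This contradicts the minimality of $n$.

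It follows that $\Pic\cM$ is the character group $\ZZ^n$ of $G$, with $\lambda(u)=(\chi(u,S_a))_a$. Completing the collection gives (2). Let $\theta$ be the character of an ample line bundle on $M$. Sections of its positive powers are the semi-invariants $f$ on $R$ of the corresponding weights. For each of them $R^\circ_f$ is affine and has complement of codimension at least $2$ in $R_f$, so $R_f^\circ=R_f$. This proves (1).

\emph{Step 3.} We follow \cite{BBFPR,BBFR,BP}, allowing strictly semistable representations. Let $\cU_a$ be the tautological bundles on $[R/G]$. Consider an unstable Harder--Narasimhan type $(\bd^1,\dots,\bd^l)$ with slopes $w_1>\dots>w_l$, and put $\gamma_j=-\chi(\bd^{\le j},\bd^{>j})$. Representations with a chosen subrepresentation of dimension $\bd^{\le j}$ form an irreducible variety of dimension $\dim R-\gamma_j$. This variety maps into the unstable locus, with one-point fibres over the stratum. So $\gamma_j\ge2$. The weight of the determinant of the conormal bundle of the stratum is therefore
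\[\sum_{i<j}(w_j-w_i)\chi(\bd^i,\bd^j)=\sum_j(w_j-w_{j+1})\gamma_j>w_1-w_l ,\]
while all weights of $\OO$ and of $\cU_a^\vee\otimes\cU_b$ are at most $w_1-w_l$. By Teleman's quantization theorem \cite{Tel}, \cite[\S3]{BBFPR}, bundles satisfying this strict inequality on all unstable strata have the same cohomology on $\cM$ as on $[R/G]$.

On $[R/G]$ there is no higher cohomology, and $H^0(\OO)=\CC$. The space $\Hom(\cU_a,\cU_b)$ has the paths from $a$ to $b$ as a basis. Indeed, the centre of $G$ forces the multidegree of a covariant to be a path, and each path contributes one dimension by Schur's lemma. Hence the contravariant functor $W\mapsto\RHom(W,\cU)$ is fully faithful on shifts of projectives, and so on all of $\cA$. In the two cases of (3) it sends $W$ to zero or to a shifted line bundle, and line bundles on $\cM$ are exceptional. The last sentence of (3) follows by Serre duality in $\cA$.
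\end{proof}

\section{Shatz strata of codimension one}\label{s:shatz}
\subsection{The stratification}
Let $\cW(\bv)$ be the stack of torsion-free sheaves of class $\bv$ with $\mu_{H,\max}-\mu_{H,\min}<-K\cdot H$. It is smooth and of finite type. Let $\cP$ be its connected component containing $\cM$. For any $F$ as in \S2.4, $\cP$ contains all $F$-prioritary sheaves of $\cW(\bv)$.

Let $(\bv_1,\dots,\bv_l)$ be a Harder--Narasimhan type occurring in $\cW(\bv)$, and put $\cM_i=\cM^\psi(\bv_i)$. For all $V_i\in\cM_i$, we have $\Hom(V_i,V_j)=0$ when $i<j$, and $\Ext^2(V_i,V_j)=0$ for all $i,j$. By the deformation theory of filtered sheaves \cite[\S1]{DLP}, \cite[Chapter 15]{LP}, the Shatz stratum of this type has pure codimension
\[\sum_{i<j}\dim\Ext^1(V_i,V_j)=-\sum_{i<j}\chi(\bv_i,\bv_j).\]
If a stratum of codimension one meets $\cP\setminus\cM$, then
\begin{equation}\label{eq:type}
\RHom(V_1,V_l)=\CC[-1],\qquad\RHom(V_i,V_j)=0\ \text{ for all other } i<j.
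\end{equation}
Otherwise the first or the last proper step $V'\subset V$ of the filtration would have $\Ext^1(V',V/V')=0$. It would then deform to a destabilizing subsheaf of the general member of $\cP$.

By \eqref{eq:type}, $\bv_1$ is primitive. So the moduli space $M_1$ of $\cM_1$ is smooth and projective of dimension $m=1-\chi(\bv_1,\bv_1)=-\chi(\bv_1,\bv)$, and it has a universal sheaf $\cU_1$. Write $[\cU_1]=\sum\alpha_a\boxtimes e_a$ with $e_a\in K(X)$. For a smooth base $B$ and a class $Y\in K(B\times X)$ with fibre class $y$, we have $\RHom(\cU_1,Y)=\sum\alpha_a^\vee\boxtimes\RHom(e_a,Y)$. Expanding Chern classes and integrating over $M_1$ gives
\begin{equation}\label{eq:push}
\mathrm{pr}_{B*}\,c_{m+1}\bigl(-\RHom(\cU_1,Y)\bigr)=c_1\bigl(\RHom(u,Y)\bigr).
\end{equation}
Here $u$ is an integral combination of the $e_a$, and it depends on $(B,Y)$ only through the numbers $\chi(e_a,y)$.

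\subsection{The exceptional sheaf of a stratum}
Write $\lambda_i$ for the Donaldson homomorphism of $\cM_i$.

\begin{proposition}\label{prop:key}
Let $V\in\cP\setminus\cM$ lie in a stratum of codimension one, with factors $V_1,\dots,V_l$. For $i=1,l$, assume that either an exceptional bundle is orthogonal to $\cM_i$, or all classes in $\ker\lambda_i$ have rank zero. Then some exceptional sheaf is orthogonal to $\cM$ but not to $V$.
\end{proposition}
\begin{proof}
\emph{Step 1. An exceptional bundle is orthogonal to $\cM_1$ or to $\cM_l$.} By \eqref{eq:type}, the relative $\RHom$ between the universal sheaves on $\widetilde M_1\times\widetilde M_l$ is a shifted line bundle. Compute its Chern character with \eqref{eq:kunneth} and take the K\"unneth component in $H^2\otimes H^2$. By Lemma \ref{lem:framed}, the tensor
\[\sum_a\lambda_1(f_a)\otimes\lambda_l(e_a)\in\Pic\cM_1\otimes\Pic\cM_l\]
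has rank at most one. If the claim fails, then for $i=1,l$ the functionals $\chi(-,\bv_i)$ and $\chi(-,\pt)$ descend to $\Pic\cM_i$. Evaluating the tensor on them gives
\[\begin{pmatrix}\chi(\bv_1,\bv_l)&\chi(\bv_1,\pt)\\ \chi(\pt,\bv_l)&\chi(\pt,\pt)\end{pmatrix}=\begin{pmatrix}-1&r(\bv_1)\\ r(\bv_l)&0\end{pmatrix}.\]
This matrix has rank two, a contradiction.

\emph{Step 2. Construction.} Suppose that the claim holds for $\cM_1$. Let $\cA$ be the category that Proposition \ref{prop:quiver} attaches to $\cM_1$. Let $\mathsf S$ be its Serre functor, and let $\pi\colon D^b(X)\to\cA$ be right adjoint to the inclusion. By \eqref{eq:type} and Proposition \ref{prop:quiver}(3), $\pi V_j=0$ for $1<j<l$, and $\pi V_l$ is exceptional. Define an exceptional object $E\in\cA$ by $\mathsf SE=\pi V_l[1]$. Then
\[\RHom(E,V_1')=\CC\ \ (V_1'\in\cM_1),\qquad\RHom(E,V_j)=0\ \ (1<j<l),\qquad\RHom(E,V_l)=\CC[-1].\]
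In particular $\Hom(E,V)\ne0$.

The product $\Hom(E,V_1)\otimes\Ext^1(V_1,V_l)\to\Ext^1(E,V_l)$ is the Serre pairing in $\cA$, so it is nonzero. Hence $E$ is orthogonal to the nonsplit extension $0\to V_l\to N\to V_1\to0$, and also to $N\oplus V_2\oplus\dots\oplus V_{l-1}$. Both this sheaf and $V$ degenerate to $\bigoplus V_i\in\cW(\bv)$, so it belongs to $\cP$. Thus $E$ is orthogonal to the general member of $\cM$.

\emph{Step 3. The line bundle $\lambda(E)$ is trivial.} Normalize $\cU_1$ so that $\RHom(E,\cU_1)=\OO_{M_1}$. In \eqref{eq:push} we may take the $e_a$ in $K(\cA)$. Let $u\in K(\cA)$ be the class obtained for $y=\bv$. The same class is obtained for $y=\bv_1+\bv_l$.

First take $B=\widetilde M$ and $Y=\cU$. By semistability, $\Hom$ and $\Ext^2$ from a sheaf of $\cM_1$ to a sheaf of $\cM$ vanish. So $-\RHom(\cU_1,\cU)$ is the class of a bundle of rank $m$. Its $c_{m+1}$ is zero, and therefore $\lambda(u)=0$.

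Next take $B=\widetilde M_1$, with universal sheaf $\cU'$, and $Y=[\cU']+\bv_l$. Let $\Lambda$ be the line bundle $\RHom(E,\cU')$. The canonical map $E\to\cU_1$ induces $\RHom(\cU_1,\cU')\to\Lambda$. As in Lemma \ref{lem:framed}, its cone $\cB$ is a bundle of rank $m$ on $M_1\times B$. On a fibre $M_1\times\{V'\}$, a generator of $\Hom(E,V')$ gives a section of $\cB$ whose zero scheme is the point $[V']$. So $c_m(\cB)$ has degree $1$ on the fibres. Also $\chi(e_a,\bv_l)=-\chi(E,e_a)$, so $-\RHom(\cU_1,\bv_l)=[\OO]$. Thus
\[-\RHom(\cU_1,Y)=[\cB]-[\Lambda]+[\OO],\]
and the left side of \eqref{eq:push} is $-c_1(\Lambda)$. This says that $\lambda_1(u)=-\lambda_1(E)$. Since $\lambda_1$ is injective on $K(\cA)$, we get $u=-[E]$.

\emph{Step 4.} By Lemma \ref{lem:amplitude}, $\RHom(E,\cU)$ is represented on $\widetilde M$ by a two-term complex of bundles. By Steps 2 and 3, the determinant of its differential is a nonzero section of the trivial bundle. It vanishes nowhere, so $E$ is orthogonal to $\cM$.

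If Step 1 gives $\cM_l$ instead, repeat Steps 2--4 with all arrows reversed, using the left adjoint. This is allowed because Proposition \ref{prop:quiver}(3) is symmetric, and so is the injectivity in (2) by Serre duality in $\cA$. We obtain an exceptional object $E'$ with $\RHom(V,E')\neq0$ and $\RHom(\cU,E')=0$. Take $E=E'(-K)$.
\end{proof}

\subsection{A test family}
If $C$ is a $(-1)$-curve with $\nu\cdot C\in\ZZ$, let $E_C$ be the line bundle on $C$ with $\chi(E_C,\bv)=0$.

\begin{lemma}\label{lem:test}
Let $r\ge2$ and $\Delta\ge\frac12$. Let $C_1,\dots,C_j$, $j\ge0$, be disjoint $(-1)$-curves with $\nu\cdot C_i\in\ZZ$. Let $\cP^\circ\subset\cP$ be the open substack to which all $E_{C_i}$ are orthogonal. If $\det\RHom(u,\cU)$ is trivial on $\cP^\circ$, then $u\in\sum\ZZ[E_{C_i}]$.
\end{lemma}
\begin{proof}
We first construct a prioritary direct sum $V'$ of $r$ line bundles with total slope $\nu$ and $\Delta(V')<\frac12$. The summands will have equal degrees on each $C_i$, and their $H$-degrees will differ by less than $-K\cdot H$.

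Suppose that contracting the $C_i$ gives $\XX$. Up to a twist, $\nu$ is the pullback of $(x,y)$, say with $0\le y\le x<1$. Take a sum of copies of $\OO$, $\OO(1,0)$ and $\OO(1,1)$. Its discriminant is $xy-y\le0$, and it is prioritary for either ruling. The degree bound holds because $-K-(1,1)$ is effective and nonzero.

Otherwise there is a morphism to $\PP^2$, with line class $\ell$ and exceptional curves $\varepsilon_1,\dots,\varepsilon_g$, $g\le4$, which include the $C_i$. Up to a twist, $\nu=x_0\ell+\sum x_i\varepsilon_i$ with $0\le x_i<1$. Start from $\OO^r$. For each basis vector in turn, add it to the $rx_i$ summands of currently smallest $H$-degree. The final degrees differ by at most $\ell\cdot H<-K\cdot H$. Degrees on $\ell$ show that $V'$ is prioritary for $F=\ell-\varepsilon_1$, or for $F=\ell$ if $g=0$. Moreover,
\begin{equation}\label{eq:cube}
2\Delta(V')=\sum_{i\ge1}x_i(1-x_i)-x_0(1-x_0)\le1 .
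\end{equation}
Equality requires $g=4$, $x_0=0$ and all other $x_i=\frac12$. In that case $j=0$, and we replace $\ell$ by the line class $2\ell-\varepsilon_1-\varepsilon_2-\varepsilon_3$, for which $x_0=\frac12$.

Now we use elementary modifications, as in \cite[Example 8.1.7]{HL}. Since $\Delta(V')<\Delta$, there is a subsheaf $V''\subset V'$ of class $\bv+\pt$ that differs from $V'$ at finitely many points off the $C_i$. Let $X^\circ$ be the complement of these points and curves. The kernels of the surjections $V''\to\OO_x$ form a family in $\cP^\circ$ over $\PP(V'|_{X^\circ})$. On this family the line bundle of $u$ is $\OO(-r(u))\otimes\OO(c_1(u))$. So $r(u)=0$ and $c_1(u)\in\sum\ZZ C_i$. Modulo the $[E_{C_i}]$, the class $u$ is then a multiple of $\pt$. This multiple is zero, because the weight $\chi(u,\bv)$ of the scalars vanishes.
\end{proof}

\section{The Picard group of the moduli space}\label{s:main}
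\subsection{The main theorem}
Theorem \ref{thm:B} follows from Lemma \ref{lem:framed}, \eqref{eq:descent} and the next result.

\begin{theorem}\label{thm:main}
Either an exceptional bundle is orthogonal to $\cM$, so that Proposition \ref{prop:quiver} applies, or $\ker\lambda=\bigoplus_{i=1}^k\ZZ[E_{C_i}]$ for disjoint $(-1)$-curves $C_i$ such that each $E_{C_i}$ is orthogonal to $\cM$.
\end{theorem}
\begin{proof}
We use induction on $r$. If $\Delta<\frac12$, there is a stable sheaf $T$ with class proportional to $\bv$. It has $\chi(T,T)>0$, so it is exceptional. Every $V\in\cM$ has $\chi(T,V)>0$ and so contains $T$. Repeating this shows that $V$ is a direct sum of copies of $T$. Complete $T$ on the right to a full exceptional collection. The torsion members have disjoint supports, so at most $\rho(X)-1$ of the $\rho(X)+1$ new sheaves are torsion. The first alternative therefore holds.

If $r=1$ and $\Delta=1$, the sheaves are $L\otimes I_x$, and $L$ is orthogonal to them. If $r=1$ and $\Delta\ge2$, then $M$ has Picard number $\rho(X)+1$ by \cite{Fog}. So the surjection $\lambda$ is injective.

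Now let $r\ge2$ and $\Delta\ge\frac12$, and suppose that no exceptional bundle is orthogonal to $\cM$. Let $E_{C_1},\dots,E_{C_k}$ be all the exceptional sheaves orthogonal to $\cM$. We claim that the curves are disjoint.

If $C_1$ meets $C_2$, then $F=C_1+C_2$ is a conic class with $\nu\cdot F\in\ZZ$. The class $[E_{C_1}]+[E_{C_2}]$ is represented by a line bundle $N_t$ on any smooth fibre $F_t$. On the irreducible stack of $F$-prioritary sheaves, the two-term complexes $\RHom(N_t,\cU)$ define sections $\vartheta_t$ of one line bundle. This line bundle is trivial on $\cM$, so the $\vartheta_t$ are proportional. Write $F=\ell-\varepsilon_1$. Up to a twist, $\nu$ lies in the span of $F,\varepsilon_2,\dots,\varepsilon_g$. As in \eqref{eq:cube}, there is a sum $V'$ of $r$ line bundles of equal degree on $F$, with total slope $\nu$ and $\Delta(V')\le\frac38$. Choose $V\subset V'$ of class $\bv$ with $V'/V$ supported at a point of $F_t$. Then $V$ is $F$-prioritary, $\vartheta_t(V)=0$, and $\vartheta_{t'}(V)\ne0$ for $t'\ne t$. Since $t$ is arbitrary, this contradicts proportionality.

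By induction and Proposition \ref{prop:key}, no stratum of codimension one in $\cP\setminus\cM$ meets $\cP^\circ$. So $\cM$ has complement of codimension at least $2$ in the smooth stack $\cP^\circ$, and $\Pic\cM=\Pic\cP^\circ$. Lemma \ref{lem:test} finishes the proof.
\end{proof}

\subsection{The Picard number on the quadric}
For the rest of the paper $X=\XX$, $H$ is generic for $\bv$, $r\ge2$ and $\Delta\ge\frac12$. A \emph{divisorial type} is a decomposition $\bv=\bv_1+\dots+\bv_l$ into $\psi$-semistable characters with
\[\psi(\bv_1)>\dots>\psi(\bv_l),\qquad\mu_H(\bv_1)-\mu_H(\bv_l)\le-\tfrac12K\cdot H,\qquad\sum_{i<j}\chi(\bv_i,\bv_j)=-1.\]
The Bogomolov inequality leaves finitely many candidates. After a small perturbation of $H$, their $\psi$-semistability is Gieseker semistability, which the algorithm of \cite{CH} decides.

\begin{theorem}\label{thm:count}
If $M_H(\bv)\ne\emptyset$ and $\bv$ has $N$ divisorial types, then $\Pic M_H(\bv)\cong\ZZ^{3-N}$. A divisorial type is determined by $\bv_1$, and also by $\bv_l$.
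\end{theorem}
\begin{proof}
Let $\cP'(\bv)\subset\cW(\bv)$ be the open substack where $\mu_{H,\max}-\mu_{H,\min}\le-\frac12K\cdot H$. Its sheaves are prioritary, so it is irreducible. Its strata of codimension one correspond to the divisorial types; direct sums show that each type occurs.

Consider the sheaves in $\cP'(\bv)$ whose first factor has class $\bv_1$. They are parameterized by an open part of the stack of extensions over an open substack of $\cM_1\times\cP'(\bv-\bv_1)$. The relevant $\Ext^2$ vanishes, so this stack of extensions is a vector bundle stack, and the locus is irreducible. It therefore contains at most one stratum of codimension one, and that stratum is irreducible. The same argument applies to $\bv_l$.

Units on $\cM$ are constant, so the kernel of $\Pic\cP'(\bv)\to\Pic\cM$ is freely generated by the $N$ boundary divisors. The family of Lemma \ref{lem:test} lies in $\cP'(\bv)$, so $K(X)$ embeds in $\Pic\cP'(\bv)$. It remains to show that each boundary divisor $D$ has a nonzero multiple in $K(X)$.

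Let $\bv_1$ be the first term of the type of $D$. By descending induction on $\psi(\bv_1)$, we may work on the open substack $B$ where the first factor has $\psi\le\psi(\bv_1)$. On $M_1\times B$, the complex $\RHom(\cU_1,\cU)$ is a two-term complex of rank $-m$. Its degeneracy locus $\{\Hom\neq0\}$ lies over the strata whose first class is a multiple of $\bv_1$. By \eqref{eq:type}, only $D$ has codimension one among these. After removing a subset of codimension $2$ from $B$, the degeneracy locus maps bijectively onto $D$. It then has the expected codimension $m+1$. The Porteous formula and \eqref{eq:push} show that a positive multiple of $D$ comes from $K(X)$.
\end{proof}

\section{Bad Chern characters}\label{s:bad}
Write $\nu=(s+t,s-t)$ and $\delta=\Delta-\frac12$, so that $\mu=4s$. With $\sigma=s(x)-s(y)$, formula \eqref{eq:RR} becomes
\begin{equation}\label{eq:st}
-\chi(x,y)=r(x)r(y)\bigl(\sigma(2-\sigma)+(t(x)-t(y))^2+\delta(x)+\delta(y)\bigr).
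\end{equation}
We have $\chi(x,x)=-2r(x)^2\delta(x)\equiv r(x)\pmod 2$. So exceptional bundles have odd rank, and classes with $\delta=0$ have even rank.

In this section $H=(1,1+\epsilon)$ with $0<|\epsilon|\ll1$, and $\bv$ is $H$-semistable. For a given $\bv$, only finitely many characters occur below. We take $\epsilon$ so small that $H$ is generic for all of them, that $\mu_H$ separates their total slopes, and that strict inequalities of $\mu$-slopes persist for $\mu_H$.

\begin{definition}[{\cite[Definition 3.6]{Ped}}]\label{def:bad}
The character $\bv$ is \emph{bad} if it is a sum of two $H$-semistable characters $\bv_1,\bv_2$ with
\[s_1=s_2,\qquad0<|t_1-t_2|\le1,\qquad\min(\delta_1,\delta_2)=0,\qquad\chi(\bv_1,\bv_2)=-1.\]
Otherwise it is \emph{good}.
\end{definition}

A bad character has $\chi(\bv,\bv)\le-2$, so characters with $\Delta=\frac12$ are good.

\subsection{Associated exceptional bundles}
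Let $A(\bv)$ be the set of exceptional bundles $E$ with
\[r(E)<r,\qquad\chi(E,\bv)=0,\qquad0\le\mu_H(E)-\mu_H(\bv)<-K\cdot H .\]
By stability, they are orthogonal to $\cM$. They correspond to the branches of the DLP-surface through $\bv$. Precisely, a bundle $E$ associated to $\bv$ in the sense of \cite[Definition 2.16]{Ped} corresponds to $E$ if $\mu_H(E)\ge\mu_H(\bv)$, and to $E(-K)$ otherwise. The classes in $A(\bv)$ are thus the duals of the classes $[\overline E]$ of \cite[\S5.1]{Ped}.

For $E\in A(\bv)$ put $\sigma_E=s(E)-s(\bv)\in[0,2]$. By \eqref{eq:st}, for a class $x$ with $s(x)=s(\bv)$ the condition $\chi(E,x)=0$ reads
\begin{equation}\label{eq:circle}
(t(x)-t(E))^2+\delta(x)=\varrho_E^2,\qquad\text{where }\ \varrho_E^2=\frac1{2r(E)^2}-\sigma_E(2-\sigma_E),\quad \varrho_E\ge0 .
\end{equation}

\begin{lemma}\label{lem:pair}
Ordered by slope, $A(\bv)$ is an exceptional collection.
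\end{lemma}
\begin{proof}
Let $E\ne E'$ lie in $A(\bv)$, with $\sigma_E\le\sigma_{E'}$. Substituting \eqref{eq:circle} into \eqref{eq:st} gives
\begin{equation}\label{eq:pair}
-\frac{\chi(E',E)}{r(E)r(E')}=(t(E)-t(E'))^2-\varrho_E^2-\varrho_{E'}^2-2\sigma_E(2-\sigma_{E'}).
\end{equation}
Since $\delta(\bv)\ge0$, we have $|t(E)-t(E')|\le\varrho_E+\varrho_{E'}$. Hence
\[-\chi(E',E)\le2r(E)r(E')\varrho_E\varrho_{E'}\le1.\]
Equality throughout would force $|t(\bv)-t(E)|=1/(\sqrt2\,r(E))$, which is irrational. So $\chi(E',E)\ge0$. By $\mu$-stability, $\Hom(E',E)=\Ext^2(E',E)=0$; here we use $E'\not\cong E(-K)$. Thus $\RHom(E',E)=0$.
\end{proof}

\begin{lemma}\label{lem:iso}
Let $\bw$ be primitive and semistable with $\delta(\bw)=0$. Then $M_H(\bw)\cong\PP^1$, and Proposition \ref{prop:quiver} attaches to $\bw$ the category $\cA$ of the Kronecker quiver with two arrows. We have $K(X)=K(\cA)\oplus Z$, where $Z=\{r=\deg=0\}$. Every class $x$ with $s(x)=s(\bw)$ lies in $\ZZ\bw\oplus Z$.
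\end{lemma}
\begin{proof}
The moduli space is a smooth connected projective curve with finitely generated Picard group, so it is $\PP^1$. By Theorem \ref{thm:main} it comes from a quiver with two vertices. Since $\chi(\bw,\bw)=0$, there are two arrows. By the second formula in \eqref{eq:RR}, the map $(r,\frac12\deg)\colon K(\cA)\to\ZZ^2$ has determinant $\pm1$. The remaining assertions follow.
\end{proof}

\subsection{Good characters}
The numerical part of the next proof is a shortened form of \cite[Propositions 3.4 and 3.5]{Ped}.

\begin{theorem}\label{thm:good}
If $\bv$ is good, then $A(\bv)$ is a basis of $\ker\lambda$, and it has at most two elements. If $\Delta=\frac12$, it has two elements and $M_H(\bv)$ is a projective space.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:pair}, $A(\bv)$ is a basis of a saturated sublattice of $\ker\lambda$. By Theorem \ref{thm:count}, it suffices to show that $N\le\#A(\bv)$.

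Consider a divisorial type. If $\delta_1<0$, the primitive class $\bv_1$ belongs to an exceptional bundle $E$, and $E\in A(\bv)$ by \eqref{eq:type}. If $\delta_l<0$, then $\bv_l$ belongs to an exceptional bundle $E$ with $\mu_H(E)<\mu_H(\bv)$, and $E(-K)\in A(\bv)$. The two cases give bundles in opposite halves of the slope interval that defines $A(\bv)$. So by Theorem \ref{thm:count}, different types give different bundles.

It remains to exclude $\delta_1,\delta_l\ge0$. Let $\sigma=s_1-s_l\in[0,1]$ and $\tau=t_1-t_l$. Then
\[1=r_1r_l\bigl(\sigma(2-\sigma)+\tau^2+\delta_1+\delta_l\bigr).\]
Write $r_1r_l(\nu_1-\nu_l)=(\alpha,\beta)\in\ZZ^2$, so that $\alpha+\beta=2r_1r_l\sigma$. If $\alpha+\beta\ge2$, the equation forces $\delta_1=\delta_l=0$ and $\sigma=r_1r_l=1$. If $\alpha+\beta=1$, then $\tau^2\ge\sigma^2$, which again forces $\delta_1=\delta_l=0$. In both cases $r_1,r_l,\alpha,\beta$ are even, a contradiction. So $\sigma=0$, and
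\[1\ge r_1r_l(\delta_1+\delta_l)\ge\sqrt{\chi(\bv_1,\bv_1)\chi(\bv_l,\bv_l)} .\]
One inequality is strict, since $\bv_1$ and $\bv_l$ are not proportional. Hence $\delta_1\delta_l=0$.

A middle term $\bv_j$ would have the same $s$, and $\chi(\bv_1,\bv_j)=0$ would give $\delta_j<0$. Then $\chi(\bv_j,\bv)=\chi(\bv,\bv_j)=\chi(\bv_j,\bv_j)>0$. So there would be nonzero maps in both directions between semistable sheaves of classes $\bv_j$ and $\bv$, forcing $\delta_j=\delta(\bv)\ge0$. Thus $l=2$. If $\tau=0$, then by Lemma \ref{lem:iso} one term is an integral combination of $\pt$ and the other term, which has $\delta=0$ and even rank. This contradicts $\chi(\bv_1,\bv_2)=-1$. So $0<|\tau|\le1$ and $\bv$ is bad, contrary to hypothesis.

Since $\dim M_H(\bv)>0$, we have $\#A(\bv)\le2$. Finally let $\Delta=\frac12$ and $\bv=j\bw$ with $\bw$ primitive. The existence criterion \cite[Corollary 7.6]{CH} shows that $\bw$ is semistable. It is good and has Picard number one, so $A(\bw)$ has two elements, and $A(\bw)\subset A(\bv)$. Then $M_H(\bv)$ is the moduli space of representations of dimension $(j,j)$ of the quiver of Lemma \ref{lem:iso}, which is $\PP^j$ (compare \cite[Proposition 5.2]{Ped}).
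\end{proof}

\subsection{Classification of bad characters}
For integers $q>0$ and $a,b$ with $|a-b|=1$ and $q^2=2ab$, define classes $(r,c_1,\ch_2)$ by
\[\bw=(q,(a,b),0),\qquad\overline\bw=(q,(b,a),0),\qquad\be=(a+b,(q,q),0).\]
Here $(a+b)^2-2q^2=1$, so $q=2,12,70,408,\dots$. These four values give the examples of \cite[Examples 3.8--3.10]{Ped}. Riemann--Roch gives
\begin{equation}\label{eq:values}
\chi(\bw,\bw)=0,\quad\chi(\bw,\overline\bw)=-1,\quad\chi(\be,\bw)=\chi(\be,\overline\bw)=1,\quad\chi(\bw,\be)=\chi(\overline\bw,\be)=-1.
\end{equation}

\begin{theorem}\label{thm:bad}
Up to twisting by line bundles, the bad characters are exactly the classes $\bv=n\bw+\overline\bw$ with $n\ge1$. For such a class, $A(\bv)=\{\OO(1,1)\}$ and $M_H(\bv)\cong\PP^{2n+1}$. A basis of $\ker\lambda$ consists of $[\OO(1,1)]$ and
\[\be+(n+1)\bw\ \text{ if }\mu_H(\bw)>\mu_H(\bv),\qquad(\be-(n+1)\bw)\otimes\OO(2,2)\ \text{ otherwise}.\]
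\end{theorem}
\begin{proof}
\emph{Step 1. A linear equation.} Let $\bv$ be bad. For the moment let $\bw$ denote a summand with $\delta=0$ in Definition \ref{def:bad}, and let $q$ be its rank. Then $\chi(\bw,\bv)=-1$, so $\bw$ is primitive. Let $\cA$ and $Z$ be as in Lemma \ref{lem:iso}. By Theorem \ref{thm:good}, $A(\bw)$ is an exceptional pair $(E_0,E_1)$, of ranks $r_0,r_1$. By Proposition \ref{prop:quiver}(3), the $E_i$ are orthogonal to all of $\cA$. So $f_i=-\chi(E_i,-)$ vanish on $K(\cA)$ and are integral coordinates on $Z\cong\ZZ^2$. The primitive class $-\pt$ has coordinates $(r_0,r_1)$, so $\gcd(r_0,r_1)=1$. On $\ZZ\bw\oplus Z$ we can write
\[f:=-\chi(\bw,-)=p_0f_0+p_1f_1,\qquad p_i\in\ZZ .\]

Let $\tau_i=t(E_i)-t(\bw)$ and $\sigma_i=\sigma_{E_i}$. By \eqref{eq:circle}, $\varrho_{E_i}=|\tau_i|$ is rational, so $0<\sigma_i<2$. Now \eqref{eq:pair} gives $\tau_0\tau_1=-\sigma_0(2-\sigma_1)<0$. Let $g$ be the linear function $g(x)=r(x)(t(x)-t(\bw))$. On $Z$ it is given by $c_1(z)=(g(z),-g(z))$. By \eqref{eq:st},
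\begin{equation}\label{eq:fi}
f_i=\frac{r_i}qf-2r_i\tau_i\,g\qquad\text{on }\ZZ\bw\oplus Z.
\end{equation}
Eliminating $g$ shows that $p_0,p_1>0$. Since $0<\sigma_i<2$, stability gives $f_i(\bv)\ge0$. As $f(\bv)=1$, after possibly exchanging the indices we have
\[f_0(\bv)=0,\qquad f_1(\bv)=1,\qquad p_1=1.\]
In particular $E_0\in A(\bv)$.

\emph{Step 2. The Pell equation.} Since $p_1=1$, the pair $(f_0,f)$ has determinant $\pm1$ on $Z$. The pair $(g,f)$ has determinant $\pm q$. So \eqref{eq:fi} gives $|\tau_0|=1/(2r_0q)$. With the integer $x=2r_0q(1-\sigma_0)$, equation \eqref{eq:circle} becomes
\[x^2-(4r_0^2-2)q^2=1.\]
Any solution with $q>0$ has $|x|\le2r_0q-1$, and hence $q\ge2r_0$. So $(4r_0^2-1,2r_0)$ is the fundamental solution, and $r_0$ divides $q$. But $q=f(-\pt)=p_0r_0+r_1$, so $r_0$ divides $r_1$. Therefore $r_0=1$.

Twist so that $E_0=\OO(1,1)$. Then $\chi(E_0,-)=\ch_2$, so $\bw=(q,(a,b),0)$. Here $|a-b|=2q|\tau_0|=1$, and $q^2=2ab$ because $\delta(\bw)=0$. Both $f_0$ and $f$ vanish on $\bv-\overline\bw$, so this class is a multiple $n\bw$. Comparing ranks gives $n\ge1$.

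\emph{Step 3. All these classes occur.} We first find $\mu$-stable bundles of class $\bw$. By duality we may assume that $a,b>0$. Maps
\[\OO^{a+b-q}\to\OO(1,0)^a\oplus\OO(0,1)^b\]
are representations of a quiver with a central vertex and two outer vertices. Put $x=a+b$. Reflecting at the centre and then at both outer vertices sends $(x,q)$ to $(3x+4q,2x+3q)$ and changes the sign of $a-b$. Starting from the dimension vectors $(1;1,0)$ and $(1;0,1)$, we reach all positive solutions of $x^2-2q^2=1$. Reflection functors preserve endomorphism rings, so a general map has a simple cokernel. This cokernel is locally free since $q\ge2$, and prioritary by \cite[Proposition 2.20]{Ped}.

Form $\cP'(\bw)$ for the polarization $-K$. It is nonempty by the construction in Lemma \ref{lem:test}, so it contains a general cokernel $W$. Suppose that $W$ is not $\mu$-semistable, and let $W_1$ be its first Harder--Narasimhan factor. The stratum of $W$ is open, so $\chi(W_1,W/W_1)=0$. Then \eqref{eq:RR} gives $\chi(W/W_1,W_1)>0$. So $\Hom(W/W_1,W_1)\ne0$, contradicting simplicity. As $\gcd(q,a+b)=1$, the bundle $W$ is $\mu$-stable. It moves in a one-dimensional family.

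Choose distinct $\mu$-stable bundles $W_1,\dots,W_n$ of class $\bw$, and one bundle $\overline W$ of class $\overline\bw$. If $\mu_H(\bw)>\mu_H(\overline\bw)$, take an extension
\[0\to\overline W\to V\to W_1\oplus\dots\oplus W_n\to0\]
with all components nonzero. A nonzero proper saturated subsheaf with the same $\mu$ must contain $\overline W$, since otherwise some component splits. Its class is $i\bw+\overline\bw$ with $i<n$, so $V$ is $\mu_H$-stable. In the other case use the extension in the opposite direction. The decomposition $\bw+((n-1)\bw+\overline\bw)$ and \eqref{eq:values} now show that $n\bw+\overline\bw$ is bad.

\emph{Step 4. There is one branch.} Let $\bv=n\bw+\overline\bw$. Then $E_0=\OO(1,1)$ lies in $A(\bv)$ and in $A(\bw)$. Suppose that $E\in A(\bv)$ differs from $E_0$. Its rank is odd, so $\sigma_E\neq0,2$ by Lemma \ref{lem:iso}. Stability gives $\chi(E,\bw)\le0$ and $\chi(E,\overline\bw)\le0$, so both vanish. By \eqref{eq:circle}, $t(E)=0=t(E_0)$. The right side of \eqref{eq:pair} is then negative, contradicting Lemma \ref{lem:pair}.

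\emph{Step 5. The moduli space.} Assume that $\mu_H(\bw)>\mu_H(\bv)$. For $V\in\cM$ consider the functorial triangle $T\to V\to T'$ with $T\in\cA$ and $T'\in\cA^\perp$. For all $W\in M_H(\bw)$ we have $\RHom(W,T)=\RHom(W,V)=\CC[-1]$. So $T$ is exceptional by Proposition \ref{prop:quiver}(3). Its class and its shift are fixed, so it is independent of $V$. The object $T'$ lies in $\langle\cA,E_0\rangle^\perp$, which is generated by one exceptional object. By Step 1, $\RHom(E_1,T')=\RHom(E_1,V)=\CC[-1]$. So $T'$ too is exceptional and independent of $V$.

Since $\bv$ is primitive, $V$ is stable and the triangle does not split. Hence the open subset of $\PP\Ext^1(T',T)$ that parameterizes stable sheaves maps bijectively onto the smooth projective variety $M_H(\bv)$. This map is an isomorphism, so the open subset is the whole projective space. Its dimension is $1-\chi(\bv,\bv)=2n+1$.

The lattice $K(\cA)$ is saturated of rank two, and both $\ch_2$ and $\chi(\bw,-)+\chi(-,\bw)$ vanish on it. These two conditions therefore define it, and $\be\in K(\cA)$ by \eqref{eq:values}. So $u=\be+(n+1)\bw$ has $\chi(u,T')=0$. Also $\chi(u,\bv)=0$, so $\chi(u,T)=0$ and $\lambda(u)=0$. Finally $\chi(u,\bw)=1$ and $\chi(E_0,\bw)=0$. Thus $u$ and $[E_0]$ span a saturated sublattice of rank two, which must be $\ker\lambda$.

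If $\mu_H(\bw)<\mu_H(\bv)$, reverse the arrows, using $E_i(K)$ in place of $E_i$. Now $\chi(\bv,\be-(n+1)\bw)=0$, and Serre duality gives the stated generator.
\end{proof}

Theorems \ref{thm:good} and \ref{thm:bad} together prove Theorem \ref{thm:A}.

\begin{corollary}
Conjecture 6.6 of \cite{Ped} holds.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:bad}, a character above the DLP-surface or on two branches is good. So parts (1), (2a), (3a) and (3b) of the conjecture follow from Theorem \ref{thm:good}, and part (2b) from Theorem \ref{thm:bad}. The conjecture bounds the generic parameter $\epsilon$ in terms of $r$ alone. This causes no difficulty: characters with $\Delta\ge2$ are covered by \cite[Theorem 5.1(1a)]{Ped}, and up to twisting only finitely many characters of rank $r$ remain.
\end{proof}

\end{document}
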